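\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\partial}
\newcommand{\hn}{\hat\nabla}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\bS}{\mathbf S}

\title{\boldmath Gravity from an Arbitrary Horizon Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{General relativity is derived from horizon fluid dynamics without specifying the fluid. Suppose that local Rindler horizons near equilibrium obey a momentum balance, with any local momentum density and any force built from the induced metric and the Hajicek form. Then in every dimension $D\ge4$ the only nontrivial field equation that can result is Einstein's. No Lagrangian is assumed, and the number of derivatives is arbitrary. The same holds for an entropy balance with an unknown entropy density. The Komar angular momentum, Damour's viscosities and the area law, which earlier derivations take as input, follow under the usual assumptions of hydrodynamics. If the force may also depend on a scalar field, the only outcome is scalar-tensor gravity.}

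\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The aim of this paper is to derive general relativity from the fluid dynamics of horizons without saying in advance what the fluid is. Nagle \cite{nagle} obtained the Einstein equations from the work relation $\delta E=\Omega_H\delta J$, as Jacobson \cite{jacobson} had from the Clausius relation. The first argument takes $J$ to be the Komar angular momentum, and the second takes the entropy to be proportional to area. Both formulas were learned from Einstein gravity, so one may suspect that the answer has been put in by hand. We show that they can be left unknown. What matters is that the force on the horizon, or its dissipation, depends only on the horizon's own fluid variables.

We first recall the focusing and flow equations and the derivations based on them. The main result is then stated and proved in section \ref{main}. Section \ref{const} recovers the constitutive relations, and section \ref{scalar} treats a fluid that carries a scalar field.

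\section{Notation}

Spacetime is time oriented, with dimension $D\ge4$ and signature $(-,+,\dots,+)$, and $\hbar=1$. Fix a constant $\kappa>0$. A \emph{horizon} is a piece of a null hypersurface $\cH=\{u=0\}$, together with coordinates $(u,v,x^A)$ in which $n=\p_v$ is a future null normal and $\nabla_nn=\kappa n$. With $e_A=\p_A$, the cuts of constant $v$ have metric $h_{AB}$ and covariant derivative $\hn_A$, and
\begin{equation}
\nabla_{e_A}n=\Omega_An+K_A^Be_B,\qquad K_{AB}=\tfrac12\p_vh_{AB}=\sigma_{AB}+\frac{\theta}{D-2}h_{AB}.
\end{equation}
Here $\Omega_A$ is the Hajicek form, with sign opposite to that of \cite{nagle}.

A \emph{local quantity} is any smooth function of a finite jet of the spacetime metric, that is, of its components and finitely many derivatives, including derivatives off the horizon. A \emph{fluid quantity} is any smooth function of $h_{AB}$, $\Omega_A$ and finitely many of their derivatives along $\cH$. Fix a neighborhood, as small as we please, of the set of $v$-independent jets of $(h,\Omega)$ of some finite order. A point of a horizon is \emph{near equilibrium} if its jet lies in this neighborhood.

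Any null hypersurface can be made a horizon that is near equilibrium at a given point $o$. Take an affine parameter $\lambda$ vanishing at $o$, put $\ell=\p_\lambda$, and define $v$ by
\begin{equation}\label{rindler}
e^{\kappa v}=\lambda+\delta,\qquad n=\kappa(\lambda+\delta)\,\ell ,\qquad \delta>0 .
\end{equation}
The fields $h$ and $\Omega$ do not depend on $\delta$, and all their $v$-derivatives at $o$ are $O(\delta)$. Small $\delta$ places $o$ close to the bifurcation surface, which is the usual local Rindler regime.

\section{``Focusing'' and ``Flow'' as Balance Laws}

Every horizon satisfies the Raychaudhuri and Damour-Navier-Stokes identities \cite{damour,pricethorne,gj},
\begin{align}
\p_v\theta&=\kappa\theta-K_{AB}K^{AB}-R_{ab}n^an^b,\label{ray}\\
\p_v(\sqrt h\,\Omega_A)&=\sqrt h\,\big(R_{ab}n^ae_A^b-\hn_BK^B_A+\hn_A\theta\big).\label{dns}
\end{align}
A fluid with momentum density $P_A$, internal force $F_A$, entropy density $s$ and dissipation $\Pi$, driven by matter with stress tensor $T_{ab}$, obeys
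\begin{align}
\p_v(\sqrt h\,P_A)&=\sqrt h\,\big(F_A-T_{ab}n^ae_A^b\big),\label{mom}\\
\frac{\kappa}{2\pi}\,\p_v(\sqrt h\,s)&=\sqrt h\,\big(\Pi+T_{ab}n^an^b\big).\label{ent}
\end{align}
These are the local forms of the work and heat terms of the first law. Suppose that $T_{ab}=cR_{ab}+fg_{ab}$ with $c$ constant. Then \eqref{ray} and \eqref{dns} show that both laws hold, with
\begin{equation}\label{GR}
\begin{gathered}
P^0_A=-c\,\Omega_A,\qquad F^0_A=\hn^B\tau^0_{AB},\qquad \tau^0_{AB}=c\,(K_{AB}-\theta h_{AB}),\\
s^0=2\pi c\,(1-\theta/\kappa),\qquad \Pi^0=\tau^0_{AB}K^{AB}.
\end{gathered}
\end{equation}
The density $s^0$ is the dynamical entropy of Hollands, Wald and Zhang \cite{hwz}.

\section{A Given Fluid to Gravity}

Earlier derivations run this computation backwards. In \cite{nagle} one postulates $P_A\propto\Omega_A$ and discards the viscous terms. Comparing the work relation with \eqref{dns} then makes $T_{ab}n^ae^b_A$ proportional to $R_{ab}n^ae^b_A$. Padmanabhan \cite{paddy} reaches the flow equation by extremizing a prescribed entropy functional. He also stresses that the viscous force need not vanish at a point where $K_{AB}$ does, and we shall keep it throughout.

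On the thermal side, Jacobson \cite{jacobson} takes the entropy density to be constant. Eling, Guedens and Jacobson \cite{egj} allow a function of the Ricci scalar and add dissipation, and Chirco, Eling and Liberati \cite{cel} treat Brans-Dicke theories. Guedens, Jacobson and Sarkar \cite{gjs} argue that this method goes no further with scalar entropy densities, and note that it gives no evident tensor equation for other densities. They, and later \cite{dlm,ps}, reach higher curvature equations by postulating an entropy of Noether charge type and using specially chosen horizons. Most recently Tung \cite{tung} derived the Einstein equations from $s^0$, taking the equilibrium value $1/4G$ as an input. He also proved uniqueness of a related density within an ansatz containing two free functions.

Each of these works supplies the form of the state function. The question here is which field equations can arise when no form is supplied. It resembles the question answered by Lovelock's theorem \cite{lovelock}, but we shall not assume that the equations are of second order or that their geometric side is identically conserved.

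\section{An Arbitrary Fluid to Gravity}\label{main}

Let $\cU$ be a nonempty open set of finite jets of metrics, invariant under changes of coordinates. Call a metric \emph{admissible} if its jets lie in $\cU$. One may take all metrics, or only those that are weakly curved, or only those obeying a strict energy condition. Our postulate is that each admissible geometry can be supported by some matter, and that all of its horizons respond to the same $T_{ab}$.

\begin{theorem}\label{thm1}
Fix either local quantities $P_A$ and fluid quantities $F_A$, or a local quantity $s$ and a fluid quantity $\Pi$. Suppose that every admissible metric carries a symmetric tensor $T_{ab}$ such that the corresponding law, \eqref{mom} or \eqref{ent}, holds at all near-equilibrium points of all its horizons. Then
\begin{equation}\label{result}
T_{ab}=c\,R_{ab}+f\,g_{ab},
\end{equation}
where $f$ is a function and $c$ is locally constant on $\cU$.
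\end{theorem}

If $c=0$, no energy or momentum crosses any horizon. Otherwise write $c=1/8\pi G$. On a connected spacetime with $\nabla^aT_{ab}=0$, the Bianchi identity makes $f+cR/2$ constant, and so
\begin{equation}
G_{ab}+\Lambda g_{ab}=8\pi G\,T_{ab}.
\end{equation}
The converse is \eqref{GR}.

The idea of the proof is to deform the metric in ways that the fluid cannot see. Such a deformation cannot change the total flux along a generator, and for curved wavefronts this is very restrictive.

\subsection{The flux is local}\label{local}

Only the trace-free part $E_{ab}$ of $T_{ab}$ enters either law. The entropy law determines $E(\ell,\ell)$ at $o$ directly. For the momentum law, introduce a second affine parameter $\lambda'$ by
\begin{equation}\label{tilt}
\lambda=\lambda'+x^1(b_0+b_1\lambda'),
\end{equation}
with $b_0,b_1$ constant. On the generator $x^A=0$ this leaves $\lambda$ and $\sqrt h$ unchanged and replaces $e_1$ by $e_1+(b_0+b_1\lambda)\ell$. For small $\delta$ both foliations are near equilibrium at $o$, and the difference of the two laws determines $E(\ell,\ell)$.

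A trace-free symmetric tensor is fixed by its values on finitely many null vectors. The required horizons can be built from normal coordinates and null geodesics, so that finite jets of their coordinates depend smoothly on a finite jet of $g$. One value of $\delta$ serves for all nearby jets. Hence $E_{ab}$ is a smooth covariant function of a finite jet of the metric. Its linearization $\gamma\mapsto\cE(\gamma)$ about an admissible metric is a differential operator.

\subsection{Invisible deformations}

Let $U$ be a defining function of a null hypersurface $\cH$. Call a compactly supported symmetric tensor \emph{invisible} if it has one of the forms
\begin{equation}\label{invisible}
\gamma=U^2\alpha,\qquad \gamma=U\chi\,\vartheta\otimes\vartheta,
\end{equation}
where $\alpha$ is a symmetric tensor, $\chi$ is a function, and $\vartheta$ is a one-form with $\vartheta(\ell)=0$ on $\cH$.

\begin{lemma}\label{raylemma}
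For every invisible $\gamma$ and all constants $b_0,b_1$, along each generator of $\cH$,
\begin{equation}\label{rayid}
\int(b_0+b_1\lambda)\sqrt h\;\cE(\gamma)(\ell,\ell)\,d\lambda=0 .
\end{equation}
\end{lemma}

\begin{proof}
For small $\epsilon$ the metric $g+\epsilon\gamma$ is admissible, and it equals $g$ on $\cH$. On $\cH$, $\nabla_c\gamma_{ab}$ is either zero or $\chi\,\p_cU\,\vartheta_a\vartheta_b$. For $X$ tangent to $\cH$, each term in the change of $\nabla_X\ell$ therefore contains $X(U)$, $\ell(U)$ or $\vartheta(\ell)$, and vanishes. So every horizon on $\cH$ remains a horizon with the same $h$ and $\Omega$, and hence the same $F_A$ and $\Pi$.

By a partition of unity we may take the support of $\gamma$ so small that the horizons used below are near equilibrium on it. Integrate the balance law along the generator between two points just outside the support, where $P_A$ and $s$ are unchanged. The momentum law shows that $\int\sqrt h\,E(\ell,e_1)\,d\lambda$ is independent of $\epsilon$, and we subtract the two foliations in \eqref{tilt}. The entropy law shows that $\int(\lambda+\delta)\sqrt h\,E(\ell,\ell)\,d\lambda$ is independent of $\epsilon$, and we use two values of $\delta$. In either case, differentiating in $\epsilon$ gives \eqref{rayid}.
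\end{proof}

Suppose that $\cE$ has order at most $m$ throughout $\cU$, where $m\ge2$. Let $\Sigma_{ab}{}^{cd}(p)$ be its symbol of order $m$ at a point $o$. It is a homogeneous polynomial of degree $m$, trace-free in $ab$. Covariance gives $\cE(\mathcal L_Xg)=\mathcal L_XE$, which is of first order in $X$, so
\begin{equation}\label{gauge}
\Sigma_{ab}{}^{cd}(p)\,p_d=0 .
\end{equation}

The constant coefficient operator $\Sigma(\p)$ obeys \eqref{rayid} on every null hypersurface of Minkowski space. To see this, magnify normal coordinates at $o$ by $1/\epsilon$. The rescaled metric tends smoothly on compact sets to the flat one, and $\epsilon^m\cE$ tends to $\Sigma(\p)$. Near a compact piece of a generator, a flat null hypersurface is swept out by null geodesics normal to a cut. The corresponding geodesics of the rescaled metric sweep out null hypersurfaces whose adapted coordinates converge smoothly. Give $\gamma$ fixed components in these coordinates and pass to the limit in \eqref{rayid}.

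Let $\cV_m$ be the space of all symbols of degree $m$ that satisfy \eqref{gauge} and this flat identity. It is a finite dimensional representation of the connected Lorentz group, and we now determine it.

\subsection{Cylindrical wavefronts}

Write $ds^2=-2dx^+dx^-+dx^Adx^A$ and $(p_+,p_-,p_A)=(z,r,q_A)$. Expand
\begin{equation}
S^{\mu\nu}\equiv\Sigma_{++}{}^{\mu\nu}=\sum_iz^iS_i^{\mu\nu}(r,q).
\end{equation}
For a transverse unit vector $\xi$, the zero set of
\begin{equation}
U=2x^+x^--(\xi\cdot x)^2,\qquad x^+>0,
\end{equation}
is an expanding null cylinder. Its generator $x^-=x^A=0$ has $\lambda=x^+$ and $\sqrt h=\lambda$. For any transverse vector $e$, the one-form $\vartheta=x^+e_Adx^A-(e\cdot\xi)(\xi\cdot x)\,dx^+$ annihilates all the generators.

The weights in \eqref{rayid} are now $\lambda^j$ with $j=1,2$. Integrating by parts in $\lambda$ replaces $\lambda^jS$ by
\begin{equation}
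\bS=\sum_i(-1)^i(j)_i\,\lambda^{j-i}S_i,\qquad (j)_i=j(j-1)\cdots(j-i+1).
\end{equation}
Near the generator, take $\chi$ and the components of $\alpha$ to be $e^{rx^-+q\cdot x}$ times arbitrary test functions of $x^+$. Multiplication by $x^-$ and by $\xi\cdot x$ then acts on $\bS$ as $\p_r$ and $\p_\xi\equiv\xi_A\,\p/\p q_A$. The two deformations \eqref{invisible} give
\begin{align}
(2\lambda\p_r-\p_\xi^2)^2\,\bS^{\mu\nu}&=0,\label{A}\\
(2\lambda\p_r-\p_\xi^2)\big[\lambda^2\bS^{ee}-2\lambda(e\cdot\xi)\p_\xi\bS^{+e}+(e\cdot\xi)^2\p_\xi^2\bS^{++}\big]&=0,\label{B}
\end{align}
where an index $e$ means contraction with $e_A$.

In \eqref{A}, take the coefficients of $\lambda^3,\lambda^2,\lambda$ for $j=1$ and of $\lambda^3,\lambda^2$ for $j=2$. They give
\begin{gather}
\p_r^2S_0=\p_r^2S_1=\p_r\p_\xi^2S_0=0,\label{A1}\\
\p_\xi^4S_0=-4\,\p_r\p_\xi^2S_1=8\,\p_r^2S_2 .\label{A2}
\end{gather}
The coefficients of \eqref{B} are
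\begin{equation}\label{C}
\begin{gathered}
2\p_rC_l+\p_\xi^2C_{l-1}=0,\\
C_l=(j)_lS_l^{ee}+2(j)_{l-1}(e\cdot\xi)\p_\xi S_{l-1}^{+e}+(j)_{l-2}(e\cdot\xi)^2\p_\xi^2S_{l-2}^{++},
\end{gathered}
\end{equation}
with terms of negative index omitted. Since $D\ge4$, any $e$ has a $\xi$ orthogonal to it. For such a pair, $l=0,1,2,3$ and $j=1,2$ give
\begin{equation}\label{B1}
\p_rS_i^{AB}=0,\qquad \p_\xi^2S_i^{ee}=0\quad(e\perp\xi),\qquad i=0,1,2 .
\end{equation}
Now take $l=2$ and general $e$. By \eqref{A1} and \eqref{B1}, every surviving term is proportional to $j$ except $2(e\cdot\xi)\p_\xi^3S_0^{+e}$. Comparing $j=1$ with $j=2$ gives
\begin{equation}\label{B2}
\p_\xi^3S_0^{+A}=0 .
\end{equation}

\subsection{Boost weights}

In a term of $S^{\mu\nu}\gamma_{\mu\nu}$, assign weight $+1$ to $z$ and to each $+$ index on $\gamma$. Assign weight $-1$ to $r$ and to each $-$ index on $\gamma$.

\begin{lemma}\label{weight}
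Let $\Sigma\in\cV_m$. Suppose that $S$ is not divisible by $z^3$, and that all its terms have the same weight $\nu\le1$. Then $\nu=1$ and $m=2$.
\end{lemma}

\begin{proof}
Let $W=S_i$ be the first nonzero coefficient, so that $i\le2$. Equations \eqref{gauge}, \eqref{A1} and \eqref{A2} give
\begin{equation}\label{Wg}
rW^{\mu-}+q_AW^{\mu A}=0,\qquad \p_r^2W=0 .
\end{equation}
Thus $W^{\mu-}$ is independent of $r$. So is $W^{AB}$, by \eqref{B1}. Taking $\mu=B$ and then $\mu=-$ yields $W^{B-}=0$, $q_AW^{AB}=0$ and $W^{--}=0$.

At $q=e+t\xi$ with $\xi\perp e$, the relation $q_AW^{AB}=0$ implies $W^{ee}=t^2W^{\xi\xi}$. By \eqref{B1} the left side is at most linear in $t$, so it vanishes. Homogeneity then gives $W^{ee}=0$ whenever $q\cdot e\ne0$, and hence $W^{AB}=0$. Only $W^{++}$, $W^{+A}$ and $W^{+-}$ remain, and their terms have nonnegative weight. Therefore $i\le\nu\le1$.

Now $C_i=0$, and \eqref{C} with $l=i+1$, $j=2$ reduces to $(e\cdot\xi)\,\p_r\p_\xi W^{+e}=0$. So $\p_rW^{+A}$ is a constant, and it is homogeneous of degree $m-i-1$. The polynomial $S/z^i$ is a nonzero symmetric tensor annihilating $p$. It cannot be constant. Nor can it be linear, since its coefficients would be symmetric in one pair of indices and antisymmetric in an overlapping pair. Thus $m-i\ge2$, and $\p_rW^{+A}=0$. Taking $\mu=+$ in \eqref{Wg} gives $W^{+-}=0$.

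Every term of $W$ now has weight at least one, so $i=0$ and $\nu=1$. This means that $W^{++}$ is $r$ times a polynomial in $q$, and that $W^{+A}$ is a polynomial in $q$. By \eqref{A1} and \eqref{B2} both have total degree at most two.
\end{proof}

Let $\cT$ be the space of trace-free symmetric tensors, and let $Z\in\cT$ be the trace-free Ricci tensor. Let $\mathfrak c$ be the space of linear maps of $\cT$ of the form $X\mapsto cX+[M,X]$, with $M_{ab}$ antisymmetric.

\begin{lemma}\label{symbols}
$\cV_m=0$ for $m\ge3$. Every element of $\cV_2$ is the symbol of the linearized $Z$, followed by a map in $\mathfrak c$.
\end{lemma}

\begin{proof}
Suppose $\cV_m\neq0$, and split it into eigenspaces of the boost in the $x^\pm$ plane. A symbol has \emph{grade} $b$ if, with all indices lowered, its nonzero coefficients carry $b$ more $+$ than $-$ indices. The terms of its $S$ then have weight $2-b$. Choose $\Sigma\ne0$ of the largest grade $b$. The grades are symmetric about zero, so $b\ge0$.

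The null rotation generators $dx^+\wedge dx^A$ raise the grade, so they annihilate $\Sigma$. These rotations carry $\p_+$ to the null vectors $k=\p_++t\xi+\frac12t^2\p_-$. If $S$ were divisible by $z^3$, then $k^ak^b\Sigma_{ab}{}^{cd}$ would be divisible by
\begin{equation}
(k\cdot p)^3=\big(z+t\,\xi\cdot q+\tfrac12t^2r\big)^3
\end{equation}
for every $t$. This divisor is monic in $z$, so the quotient is polynomial in $t$. But the divisor has degree six in $t$ and the dividend at most four. The dividend would vanish for a dense set of null directions, forcing $\Sigma=0$. Hence $S$ is not divisible by $z^3$. Lemma \ref{weight} now shows that $b=0$ if $m\ge3$, and that $b\le1$ if $m=2$.

\emph{The case $m\ge3$.} The boost acts trivially on $\cV_m$. The Lorentz algebra is simple, so $\Sigma$ is Lorentz invariant. For spacelike $p$, \eqref{gauge} says that $\Sigma(p)$ acts on symmetric tensors on $p^\perp$. Under the stabilizer of $p$ these split into a trace-free tensor and a scalar, while $\cT$ splits into a trace-free tensor, a vector and a scalar. By Schur's lemma there are two invariant maps. If $\rho_{ab}$ and $\rho$ are the symbols of the linearized Ricci tensor and scalar, then up to a trace
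\begin{equation}
\Sigma_{ab}=-2c_1(p^2)^N\rho_{ab}+c_2(p^2)^{N-1}p_ap_b\,\rho,\qquad m=2N+2 .
\end{equation}
For odd $m$ this is $\sqrt{p^2}$ times a rational function, and is polynomial only if it vanishes. So $N\ge1$ is an integer. The coefficients of $\gamma_{++}$ in $-2\rho_{++}$ and in $\rho$ are $q^2$ and $r^2$, which gives
\begin{equation}
S^{++}=c_1(q^2-2zr)^Nq^2+c_2(q^2-2zr)^{N-1}z^2r^2 .
\end{equation}
At $q=\xi$, the first equality in \eqref{A2} reads
\begin{equation}
2N(2N-1)(4N^2-2N+2)\,c_1=0 .
\end{equation}
So $c_1=0$, and the second equality gives $c_2=0$. This contradicts $\Sigma\ne0$.

\emph{The case $m=2$.} By \eqref{gauge}, $\Sigma$ factors through the linearized Riemann tensor. It is thus a linear map to $\cT$ from the sum of the Weyl tensors, $\cT$ and the scalars. Complexify, and let $I$ be an irreducible constituent of $\cV_2$. Since $b\le1$, the weights of $I$ have entries $0,\pm1$ in the standard Cartan basis.

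If $I$ occurs in $\mathrm{Hom}(I',\cT)$ with $I'$ irreducible, then $I'$ occurs in $\cT\otimes I^*$. The highest weight of $I'$ is then the highest weight $(2,0,\dots,0)$ of $\cT$ plus a weight of $I^*$ \cite{knapp}. This excludes the scalars, and also the Weyl tensors, with highest weight $(2,\pm2,0,\dots)$. Finally, $\mathrm{Hom}(\cT,\cT)$ consists of the trace-free tensors of Young types $[4]$, $[3,1]$, $[2,2]$, $[2]$, $[1,1]$ and $[0]$, each occurring once. The largest grade in each is the length of its first row. Only the last two are allowed, and they make up $\mathfrak c$.
\end{proof}

\subsection{The nonlinear equation}

The last ingredient uses the standard computation of the first prolongation of a conformal algebra \cite{kobayashi}.

\begin{lemma}\label{prolong}
If $L:\cT\to\mathfrak c$ is linear and $L(X)Y=L(Y)X$ for all $X,Y$, then $L=0$.
\end{lemma}

\begin{proof}
Put $\langle X,Y\rangle=X_{ab}Y^{ab}$ and write $L(X)Y=\langle V,X\rangle Y+[M(X),Y]$. The commutator is skew for this inner product, so
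\begin{equation}
\langle L(X)Y,Y'\rangle+\langle L(X)Y',Y\rangle=2\langle V,X\rangle\langle Y,Y'\rangle .
\end{equation}
Permuting the arguments, as in the derivation of the Christoffel symbols, gives
\begin{equation}
[M(X),Y]=\langle V,Y\rangle X-\langle X,Y\rangle V .
\end{equation}
If $V\ne0$, then as $X$ varies the right side spans a space of maps of dimension $\frac12D(D+1)-2$. The left side spans at most $\frac12D(D-1)$ dimensions, which is fewer. So $V=0$ and $L=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
Lemma \ref{symbols} lowers the order of $\cE$ one step at a time until it is at most two. In normal coordinates $E$ is therefore locally a function of the Riemann tensor. By the same lemma it depends only on $Z$, and its derivative lies in $\mathfrak c$. Its second derivative is symmetric, and so vanishes by lemma \ref{prolong}. Locally, then,
\begin{equation}
E=cZ+[M,Z]+E_0
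\end{equation}
with $c$, $M$ and $E_0$ constant. Covariance under an infinitesimal Lorentz transformation $\omega$ requires $[\omega,E_0]+[[\omega,M],Z]=0$ for an open set of $Z$. Hence $M$ and $E_0$ are Lorentz invariant, and both vanish. This leaves $E=cZ$, which is \eqref{result}.
\end{proof}

\section{Gravity to Constitutive Relations}\label{const}

A time derivative can always be moved between the two sides of a balance law, so theorem \ref{thm1} alone cannot fix $P_A$ or $s$. Ordinary hydrodynamic requirements remove enough of this freedom to recover the familiar formulas. In this section all metrics are admissible and $c=1/8\pi G$.

\begin{corollary}\label{cor}
Assume the hypotheses of theorem \ref{thm1}, for the momentum law in (a) and (b) and for the entropy law in (c).
\begin{itemize}
\item[(a)] Let $P_A$ be a covector on the cuts, and let $F_A=\hn^B\tau_{AB}$ with $\tau$ a symmetric tensor. Consider a near-equilibrium horizon whose cuts are closed and share a Killing field $\phi^A(x)$. Then $J=\oint\sqrt h\,P_A\phi^A$ differs by a constant from the Komar angular momentum $-\frac1{8\pi G}\oint\sqrt h\,\Omega_A\phi^A$.
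\item[(b)] Let $F_A=\hn^B\tau_{AB}$, where $\tau_{AB}=-p_0h_{AB}+2\eta\sigma_{AB}+\zeta\theta h_{AB}$ up to terms of second order in $\p_v$, and $p_0,\eta,\zeta$ are constants. Then
\begin{equation}
\eta=\frac1{16\pi G},\qquad \zeta=-\frac{D-3}{D-2}\,\frac1{8\pi G}.
\end{equation}
\item[(c)] Let $s$ be independent of the choice of $u$ and $x^A$, and let $\Pi$ vanish to second order at $v$-independent data. Then $s=1/4G$ on every Killing horizon with surface gravity $\kappa$.
\end{itemize}
\end{corollary}

\begin{proof}
By theorem \ref{thm1}, the quantities \eqref{GR} obey the balance laws with the same $T_{ab}$. Subtracting,
\begin{equation}\label{diff}
\p_v\big[\sqrt h\,(P_A-P^0_A)\big]=\sqrt h\,(F_A-F^0_A),\qquad
\frac\kappa{2\pi}\p_v\big[\sqrt h\,(s-s^0)\big]=\sqrt h\,(\Pi-\Pi^0).
\end{equation}

(a) Contract the first equation with $\phi^A$ and integrate over a cut. The right side vanishes by Killing's equation.

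(b) Take $ds^2=2\kappa u\,dv^2-2\,du\,dv+h_{AB}dx^Adx^B$, with $h$ a periodic function of $\epsilon v$. Integrate the first equation over a period and let $\epsilon\to0$. The result is
\begin{equation}
\oint\sqrt h\,\big(a_1\hn_BK^B_A+a_2\hn_A\theta\big)\,dv=0,
\end{equation}
where $a_1K_{AB}+a_2\theta h_{AB}$ is the first order part of $\tau_{AB}-\tau^0_{AB}$. Let $\psi$ depend on $\epsilon v$ and $x^1$, put $\psi'=\p_1\psi$, and take $A=1$. The choice $h=\mathrm{diag}(e^{2\psi},e^{-2\psi},1,\dots)$ gives $a_1\oint\psi'd\psi=0$. The curve $(\psi,\psi')$ is an arbitrary loop, so $a_1=0$. Then $h=\mathrm{diag}(e^{2\psi},1,\dots)$ gives $a_2\oint e^\psi d\psi'=0$, so $a_2=0$.

(c) Choose coordinates in which the metric is independent of $v$ and $g_{uv}=-1$ on $\cH$. Let $g_t$ be its pullback under $x^A\to e^tx^A$, and form a new metric by setting $t=\epsilon v$ in the components of $g_t$. The surface $u=0$ is still a horizon. On the generator $x^A=0$, the quantity $y=\sqrt h\,(s-s^0)$ is a smooth function of $t$ and $\epsilon$. At $\epsilon=0$ it equals $e^{(D-2)t}y_0$, where $y_0$ is its value for the original metric. So at $v=0$ we have $\p_vy=(D-2)\,\epsilon\,y_0+O(\epsilon^2)$. The right side of the second equation in \eqref{diff} is $O(\epsilon^2)$, and hence $y_0=0$.
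\end{proof}

Part (a) is the assumption made in \cite{nagle}, and part (c) is the one made in \cite{jacobson}. If both laws hold with the same matter, (b) and (c) give $\eta/s=1/4\pi$.

\section{A Scalar Fluid to Scalar-Tensor Gravity}\label{scalar}

Now let spacetime carry a scalar field $\varphi$. Local quantities may depend on any finite jet of $(g,\varphi)$, and the restriction of $\varphi$ to $\cH$ joins $(h,\Omega)$ as a fluid variable. In particular the viscosities may depend on $\varphi$. All pairs $(g,\varphi)$ are taken to be admissible.

There is a known fluid of this kind, namely the membrane of $f(R)$ gravity \cite{cps}. For any scalar $\Phi$,
\begin{equation}\label{hess}
n^ae_A^b\nabla_a\nabla_b\Phi=\p_v\p_A\Phi-\Omega_A\p_v\Phi-K_A^B\p_B\Phi .
\end{equation}
Together with \eqref{dns}, this shows that $T_{ab}=\Phi R_{ab}-\nabla_a\nabla_b\Phi+fg_{ab}$ obeys \eqref{mom}, with $F_A=\hn^B\tau_{AB}$ and
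\begin{equation}\label{BD}
P_A=-\Phi\,\Omega_A-\p_A\Phi,\qquad \tau_{AB}=\Phi K_{AB}-(\Phi\theta+2\p_v\Phi)\,h_{AB}.
\end{equation}
No other field equation arises from such a fluid.

\begin{theorem}\label{thm2}
With these definitions, either hypothesis of theorem \ref{thm1} implies
\begin{equation}\label{ST}
T_{ab}=\Phi(\varphi)R_{ab}+\beta(\varphi)\nabla_a\nabla_b\varphi+\mu(\varphi)\nabla_a\varphi\nabla_b\varphi+fg_{ab}.
\end{equation}
If the momentum law holds and $F_A$ is the divergence of a local stress, then
\begin{equation}\label{ST2}
T_{ab}=\Phi R_{ab}-\nabla_a\nabla_b\Phi+fg_{ab}.
\end{equation}
\end{theorem}

\begin{proof}
As in section \ref{local}, $E$ is a smooth covariant function of a finite jet. Lemma \ref{raylemma} and its flat limit apply to metric deformations at fixed $\varphi$. They also apply to $\delta\varphi=U\chi$ at fixed metric.

Consider the top symbol in $\varphi$, of degree $m\ge2$. The cylinders give \eqref{C} with $C_l=(j)_lS_l$, and hence $\p_rS_i=\p_\xi^2S_i=0$ for $i\le2$ and all $\xi$. Take a solution of largest grade $b\geq0$. As in lemma \ref{symbols}, its first nonzero term $z^iS_i$ has $i\le2$. This term has weight $i=2-b$ and degree at most $i+1$, so $m\le3-b$. If $m=3$, the symbol is Lorentz invariant. It would have to be a multiple of the trace-free part of $\sqrt{p^2}\,p_ap_b$, which is not polynomial. So $m=2$ and $b\le1$. By the last step of lemma \ref{symbols}, the symbol acts only on the trace-free Hessian $Y$ of $\varphi$, and does so by a map in $\mathfrak c$.

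Since $E$ is at most of second order in $\varphi$, covariance still implies \eqref{gauge} for the metric symbol, and lemma \ref{symbols} applies. Thus $E$ is a function of $\varphi$, $\nabla\varphi$, $Z$ and $Y$, whose derivatives in $Z$ and in $Y$ lie in $\mathfrak c$. By lemma \ref{prolong} it is affine in each of $Z$ and $Y$.

The mixed second derivative is a bilinear map $H$ lying in $\mathfrak c$ in each slot. Its symmetric part vanishes by lemma \ref{prolong}, so $H(X,X)=c(X)X+[M(X),X]=0$. Pairing with $X$ gives $c=0$. Then $M(X)=0$ on the open set of $X$ with distinct real eigenvalues, and so $H=0$. Therefore $E=L_1Z+L_2Y+E_0$, where $L_1,L_2\in\mathfrak c$ and $E_0$ depend only on $\varphi$ and $\nabla\varphi$.

The stabilizer of a non-null $\nabla\varphi$ fixes no two-form, and the only trace-free symmetric tensors it fixes are multiples of the trace-free part of $\nabla_a\varphi\nabla_b\varphi$. So \eqref{ST} holds with coefficients that are locally functions of $\varphi$ and $w=(\nabla\varphi)^2$. The deformation $\delta\varphi=U\chi$ leaves $\p_\lambda\varphi$ and $\p_\lambda^2\varphi$ unchanged on $\cH$, and changes $w$ by a nonzero multiple of $\chi\,\p_\lambda\varphi$. Equation \eqref{rayid} then requires
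\begin{equation}
\p_\lambda\varphi\,\big[\Phi_{,w}R_{ab}\ell^a\ell^b+\beta_{,w}\,\p_\lambda^2\varphi+\mu_{,w}(\p_\lambda\varphi)^2\big]=0 .
\end{equation}
The values of $R_{ab}\ell^a\ell^b$ and $\p^2_\lambda\varphi$ are arbitrary, so all three $w$-derivatives vanish. Continuity extends this across null gradients and proves \eqref{ST}.

For the last claim, subtract the law \eqref{BD}. The remainder has coefficients $\tilde\beta=\beta+\Phi'$ and $\tilde\mu=\mu+\Phi''$, and its force is still a divergence. Take $h_{AB}=\delta_{AB}$, with $\varphi$ and $\Omega_A$ slowly varying in $v$. Any $\Omega_A$ can be realized by adding $4u\,\Omega_A\,dv\,dx^A$ to the metric used in corollary \ref{cor}(b). By \eqref{hess}, the integral
\begin{equation}
\int\big[\tilde\beta\,(\p_v\p_A\varphi-\Omega_A\p_v\varphi)+\tilde\mu\,\p_v\varphi\,\p_A\varphi\big]\,dv\,d^{D-2}x
\end{equation}
is a boundary term, so it is unchanged by compactly supported variations. Varying $\Omega_A$ gives $\tilde\beta=0$. Varying $\varphi$ then gives $2\tilde\mu\,\p_v\p_A\varphi+\tilde\mu'\p_v\varphi\,\p_A\varphi=0$, so $\tilde\mu=0$.
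\end{proof}

Equation \eqref{ST2} is the trace-free field equation for the coupling $\frac12\Phi R$, with any kinetic stress of the scalar counted in $T_{ab}$. Equations of this form were obtained in \cite{egj,cel} from a chosen entropy density. Theorem \ref{thm2} shows that no choice of momentum density or stress leads to anything else.

\section{Conclusions}

Either the work term or the heat term of the first law, imposed on all horizons near equilibrium, leads to general relativity in every dimension $D\ge4$. The momentum and entropy densities may be arbitrary local functions of the geometry, and their familiar values come out at the end. With one scalar among the fluid variables, the same reasoning leads to scalar-tensor gravity.

Two of the hypotheses cannot simply be dropped. The first is that the force depends only on fluid variables. Putting $\Phi=R$ in \eqref{BD} gives an exact momentum balance for a fourth order theory, with a force that depends on the ambient curvature. We have not classified laws whose force involves such data.

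The second is that the law holds in a neighborhood of equilibrium, and not only at points where $K_{AB}=0$. On metrics with $R_{ab}n^an^b>0$ for all null $n$, take any covariant local symmetric tensor $T_{ab}$ and set
\begin{equation}
P_A=\theta\,\frac{T_{ab}n^ae^b_A}{R_{cd}n^cn^d},\qquad F_A=0 .
\end{equation}
By \eqref{ray}, the momentum law then holds wherever $K_{AB}=0$. So when the momentum density is unknown, a balance imposed only at such points can produce any field equation at all. It is the response of the horizon slightly away from equilibrium that selects Einstein's.

\end{document}
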